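\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Failure of Mordell--Lang on moduli of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue of the Faltings--Vojta theorem for moduli of $\SL_2$-local systems on surfaces, proved by Whang for algebraic curves, is false in higher dimensions. There is a two-dimensional subvariety with Zariski dense nondegenerate integral points and no mapping class symmetry, and the nondegenerate integral points interpret the ring of integers. Over every ring of $S$-integers with infinitely many units, it is undecidable whether a subvariety meets the mapping class group orbit of a certain fixed Schottky representation.
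\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{\unskip}
Let $\Sigma$ be a compact oriented surface of genus $g$ with $n$ boundary curves, and let $\Gamma$ be its mapping class group. Write $X_k$ for the variety of $\SL_2(\C)$-characters of $\pi_1\Sigma$ with boundary traces $k\in\C^n$. A point of $X_k$ is \emph{degenerate} if it lies in the image of a nonconstant morphism $\A^1\to X_k$. Whang \cite{W1} proved that the nondegenerate points of $X_k(\Z)$ form finitely many $\Gamma$-orbits. He compared this to the theorems of Dirichlet and Mordell--Weil, and proposed \cite[Section 1.1]{W1} to look for a counterpart of the work of Faltings \cite{Fa} and Vojta \cite{Vo} on subvarieties of semiabelian varieties. As a first step he settled the case of curves \cite[Theorem 1.3]{W2}. The integral points on a geometrically irreducible nondegenerate curve in $X_k$ can be determined effectively, and they are finite in number unless a nontrivial multitwist preserves the curve.

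For a semiabelian variety, the Mordell--Lang theorem says that a subvariety of positive dimension meeting a finitely generated group in a dense set has an infinite stabilizer. It follows that all such intersections are finite unions of cosets. The theorem fails in the presence of affine spaces, and it is natural to hope that on $X_k$ the degenerate locus is the only obstruction. In this paper we show that it is not.

\subsection{Main results}
Our first result says that the dichotomy for curves breaks down in dimension two.

\begin{theorem}\label{thmA}
Suppose $n\geq1$ and $g+n\geq52$. There exist $k\in\Z^n$, a nondegenerate point $\rho\in X_k(\Z)$, and a geometrically irreducible subvariety $V\subset X_k$ of dimension $2$ over $\Q$ such that
\begin{enumerate}
\item $V\cap\Gamma\rho$ is Zariski dense in $V$, and
\item every mapping class preserving $V$ acts trivially on $X_k$.
\end{enumerate}
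\end{theorem}

One might try to repair the statement by enlarging the list of special subvarieties. The next two results show how complicated such a list would have to be. Let $\Omega$ be the set of nondegenerate points of $X_k(\Z)$. We regard it as a first-order structure, with a relation $Z\cap\Omega^l$ for each Zariski closed subset $Z\subseteq X_k^l$ over $\Q$. As Pillay \cite{Pi} observed, the classical Mordell--Lang theorem amounts to saying that the corresponding structure on a finitely generated group is stable and one-based. Here the opposite extreme occurs.

\begin{theorem}\label{thmB}
For $\Sigma$ and $k$ as in Theorem \ref{thmA}, the structure $\Omega$ interprets the ring $\Z$. In particular, its first-order theory is undecidable.
\end{theorem}

Our main theorem concerns the most basic question, whether a subvariety meets an orbit at all. By a \emph{Schottky point} we mean the character of a faithful convex cocompact representation (see Section \ref{sec:schottky}). Such points are nondegenerate, and their $\Gamma$-orbits are closed and discrete.

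\begin{theorem}\label{thmC}
There is an absolute constant $N_0$ with the following property. Let $K\subset\C$ be a number field and $R$ a ring of $S$-integers of $K$ with infinitely many units. Suppose $n\geq1$ and $g+n\geq N_0$. Then there exist $k\in R^n$ and a Schottky point $\rho\in X_k(R)$ for which no algorithm decides whether a given subvariety of $X_k$ over $K$ meets $\Gamma\rho$.

More precisely, there are an essential curve $c\subset\Sigma$ and distinct numbers $t_0,t_1,\dots\in R$ such that every recursively enumerable set $\mathcal E\subseteq\N$ admits a subvariety $V\subset X_k$ over $K$ with
$$\tr_c(V\cap\Gamma\rho)=\{t_q:q\in\mathcal E\}.$$
\end{theorem}

The hypothesis on $R$ excludes only $\Z$ and the rings of integers of imaginary quadratic fields. For example, it allows $\Z[1/2]$ and $\Z[\sqrt2]$. The traces of $\rho$ form a closed discrete subset of $\C$, so $\Gamma\rho$ is a set of the kind studied in \cite{W1,W2}. By \cite[Theorem 1.2]{W2}, it meets every nonintegrable curve in a finite set of effectively bounded size.

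Let us describe the mechanism. Twisting $q$ times along a curve $a$ changes the monodromy along a curve $c$ that crosses it. Ordinarily the new eigenvalue is a complicated algebraic function of $\lambda^q$, where $\lambda$ is an eigenvalue along $a$. We use the Pell equation to construct Schottky points for which it is exactly a monomial $\mu^2\lambda^{2q}$. Twisting $m$ times along $c$ then produces the quantity $\mu^{2m}\lambda^{2qm}$, and the product $qm$ becomes visible to algebraic equations. If $\mu$ and $\lambda$ are multiplicatively independent, we recover multiplication. Over $\Z$ they are necessarily dependent, and we recover divisibility. The remaining work is to show that the resulting subvarieties contain no other points of the orbit.

\subsection{Earlier work and scope}
Undecidable problems about orbits and subvarieties were found by Poonen \cite{Po} for automorphisms of specially constructed projective varieties. Others were found by Scanlon and Yasufuku \cite{SY} for commuting endomorphisms of tori (see also \cite{GTZ}), and recently by Bell \cite{Be} for iterates of a subvariety. In those works the dynamical system is designed for the purpose, whereas here it is prescribed. The passage from divisibility to multiplication by least common multiples is due to J.~Robinson \cite{Ro}. The idea that divisibility in rank two gives an existential definition of multiplication goes back to Lipshitz \cite{Li2}. Our use of Pell equations is modeled on the solution of Hilbert's tenth problem \cite{Da}, and Lemma \ref{lem:cone} is a standard ping-pong estimate.

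Three cases are not covered. We do not treat closed surfaces. We do not treat the Teichm\"uller locus, where the strict convexity of length under twisting rules out our mechanism. Finally, we do not prove Theorem \ref{thmC} for $R=\Z$. There the construction yields only addition and divisibility, whose existential theory is decidable \cite{Bel,Li1}.

Section \ref{sec:background} contains background. The construction occupies Section \ref{sec:tori}, and the three theorems are deduced in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Surfaces}\label{sec:surfaces}
From now on $n\geq1$, and we put $\pi=\pi_1\Sigma$ and $N=g+n-1$. Cut $\Sigma$ along $g$ disjoint curves to obtain a planar surface with $2g+n$ boundary curves. Choose standard loops around these, with $\gamma_1\cdots\gamma_{2g+n}=1$. We number them so that $\gamma_1,\dots,\gamma_N$ surround $n-1$ boundary curves of $\Sigma$ and one side of each cut. We call these $N$ curves the \emph{holes}. The group $\pi$ is free on $\gamma_1,\dots,\gamma_N$ together with one element $\eta_i$ for each hole $i$ that comes from a cut. The loop around the other side of that cut is $\eta_i^{-1}\gamma_i^{-1}\eta_i$.

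Let $\sigma:\pi\to\SL_2(\C)$ be a representation and let $h\in\SL_2(\C)$. To \emph{move the hole $i$ by $h$} is to replace $\sigma(\gamma_i)$ by $h\sigma(\gamma_i)h^{-1}$, and $\sigma(\eta_i)$, if present, by $h\sigma(\eta_i)$. The other free generators keep their images. This does not affect $\sigma(\eta_i^{-1}\gamma_i^{-1}\eta_i)$. Hence any series of moves that preserves $\sigma(\gamma_1\cdots\gamma_N)$ preserves all boundary traces.

A product $w=\gamma_i\gamma_{i+1}\cdots\gamma_{i'}$ with $i'\leq N$ is represented by a simple closed curve $a$. One of the two Dehn twists along $a$ acts on characters by moving the holes $i,\dots,i'$ by $\sigma(w)$; compare \cite[Section 2.2.3]{W2}. We denote this twist by $\tau_a$.

\subsection{Schottky points}\label{sec:schottky}
For a subring $R\subset\C$ and $k\in R^n$, the set $X_k(R)$ consists of the characters in $X_k$ with values in $R$. We use the same letter for a representation and its character. We shall need the following description of the degenerate points.

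\begin{ntheorem}[{\cite[Theorem 1.1]{W2}}]
Suppose $3g+n-3>1$. A point of $X_k$ is degenerate if and only if it has trace $\pm2$ along an essential simple closed curve, or is reducible on a pair of pants whose boundary curves are essential or lie in $\partial\Sigma$.
\end{ntheorem}

For $P\in\SL_2(\C)$, let $L(P)\geq0$ be the logarithm of the spectral radius of $P$.

\begin{definition}
A representation $\rho:\pi\to\SL_2(\C)$ is \emph{Schottky} if there is $\epsilon>0$ such that $L(\rho(w))\geq\epsilon|w|$ for every cyclically reduced word $w$ in a fixed free basis. Here $|w|$ is the word length.
\end{definition}

This is equivalent to being faithful and convex cocompact \cite{DGLM}, but we only use the definition. A Schottky representation is faithful, and no nontrivial element has trace $\pm2$. Its restriction to a pair of pants as above has nonabelian free image, so it is irreducible. Thus Schottky points are nondegenerate.

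\subsection{Products of matrices}

\begin{lemma}\label{lem:cone}
Let $\mathcal G\subset\SL_2(\C)$ be a finite set of matrices with no zero entry. There is $\kappa>0$ such that, for all $G_1,\dots,G_s\in\mathcal G$ and all diagonal $z_1,\dots,z_s\in\SL_2(\C)$ with $L(z_i)\geq\kappa$, we have
$$\Big|L(G_1z_1\cdots G_sz_s)-\sum_{i=1}^sL(z_i)\Big|\leq\kappa s.$$
\end{lemma}

\begin{proof}
Choose $H\geq1$ so that all entries of matrices in $\mathcal G$ have absolute value in $[H^{-1},H]$, and put $\kappa=\log(4H^2)$. Permuting rows and columns of the $G_i$, we may conjugate the product to one in which $z_i=\zeta_i\diag(1,\zeta_i^{-2})$ with $|\zeta_i|=e^{L(z_i)}$.

Suppose $|\xi|\leq1/(2H^2)$. The first coordinate of $G_i\binom1\xi$ has absolute value between $1/(2H)$ and $2H$, and the second has absolute value at most $2H$. After applying a matrix $\diag(1,\zeta_j^{-2})$, the slope is at most $4H^2e^{-2\kappa}\leq1/(2H^2)$. So a cyclic permutation of the product maps this disk of slopes into itself, and has an eigenvector with slope in the disk. The absolute value of the eigenvalue lies between $(2H)^{-s}\prod|\zeta_i|$ and $(2H)^s\prod|\zeta_i|$. It exceeds $1$, so it is the spectral radius.
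\end{proof}

\section{Twisting tori}\label{sec:tori}

Throughout this section we fix $r\geq1$ and assume $g+n\geq15r+7$. We treat two cases together:
\begin{enumerate}
\item[(I)] $K=\Q$ and $R=\Z$;
\item[(II)] $K\subset\C$ is a number field, and $R$ is a ring of $S$-integers of $K$ with $R^\times$ infinite.
\end{enumerate}

\subsection{A trace identity}\label{sec:identity}
For $t\in R$, put $\Delta=t^2-4$ and
$$F=\begin{bmatrix}t&-1\\1&0\end{bmatrix},\qquad U^l=\begin{bmatrix}1&l\\0&1\end{bmatrix}\quad(l\in K).$$
Let $T$ be the centralizer of $F$ in $\SL_2$. If $\Delta\neq0$, this is a one-dimensional torus over $K$, and $T(R)$ is the group of units of norm one in $R[F]$.

\begin{lemma}\label{lem:t}
In case \textup{(II)}, there is $t\in R$ with $|t|>2$ such that $\Delta$ is not a square in $K$ and $T(R)$ has rank at least $2$.
\end{lemma}

\begin{proof}
The set $S$ includes the infinite places, and $|S|\geq2$. Choose a prime $\mathfrak p$ of $R$ with odd residue characteristic, and a residue class $t_0$ for which $t_0^2-4$ is a nonsquare modulo $\mathfrak p$. For instance, take the trace of a generator of the norm one group of the quadratic extension of $R/\mathfrak p$. The ideal $\mathfrak p$ is a cocompact lattice in $\prod_{v\in S}K_v$, so the class $t_0$ contains an element $t$ that is as large as we please at every $v\in S$. Then $\Delta=t^2(1-4t^{-2})$ is a square in each of these completions, but not in $K$. Thus every place of $S$ splits in $K(\sqrt\Delta)$. By the unit theorem, the $S$-units of norm one have rank $2|S|-|S|\geq2$, and $T(R)$ has finite index among them.
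\end{proof}

We now fix $t,u,v\in R$ with $uv=-\Delta$, and an element $W\in T(R)$.
\begin{enumerate}
\item[(I)] Take $t=4$, $(u,v)=(3,-4)$ and $W=1$.
\item[(II)] Take $t$ as in Lemma \ref{lem:t}, $(u,v)=(1,-\Delta)$, and $W$ multiplicatively independent of $F$.
\end{enumerate}
In both cases $L(F)>0$. The fixed points of $F$ on the projective line are the roots of $X^2-tX+1$. They differ by $\sqrt\Delta\notin K$, so for $l\in K^\times$ the translation $U^l$ moves this pair of points off itself. Equivalently, $U^l$ has no zero entry in an eigenbasis of $F$.

An element $z\in T(\C)$ has the form $z=d+cF$, where $c$ is its lower left entry. The condition $\det z=1$ is the Pell equation $(\tr z)^2-\Delta c^2=4$. Multiplying out gives $\tr(zU^uz^{-1}U^v)=2-uvc^2$, and therefore
\begin{equation}\label{eq:pell}
\tr(zU^uz^{-1}U^v)=2+\Delta c^2=\tr(z^2).
\end{equation}

Let $E$ be a large integer, to be fixed in Lemma \ref{lem:weight}. Put
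$$D=F^E,\qquad A=D^6,\qquad M=WD,$$
$$B=WD^2\,U^u\,D^{-4}W^{-1},\qquad C=D^3\,U^v\,D^{-1}.$$
In case (I) we have $M=D$. In case (II), $A$ and $M$ are multiplicatively independent. For $x\in T(\C)$ define $C_x=xBx^{-1}C$. As $T$ is commutative,
\begin{equation}\label{eq:Cx}
C_x=D\,(Mx)U^u(Mx)^{-1}U^v\,D^{-1},\qquad\text{so}\qquad\tr C_x=\tr\big((Mx)^2\big)
\end{equation}
by \eqref{eq:pell}. This is the monomial behavior announced in the introduction. The powers of $D$ in $B$ and $C$ serve to remove all parabolic elements from the group they generate with $A$.

\subsection{The Schottky point}
We have $N\geq15r+6$ holes. A \emph{marker} will be a group of six consecutive loops $\gamma_i$. The first six loops form the \emph{base marker}. We divide the next $15r$ loops into $r$ \emph{segments} of fifteen. The $j$th segment consists, in order, of
$$\text{a marker},\quad\varepsilon_j,\quad\beta_j,\quad\text{a second marker},\quad\varepsilon_j'.$$
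Let $\alpha_j$ be the product of its first eight loops, and $\delta_j$ the product of its last seven. Let $a_j$ and $c_j$ be the simple closed curves representing $\alpha_j$ and $\beta_j\delta_j$. They are essential, and curves from different segments are disjoint.

In the free basis of Section \ref{sec:surfaces}, replace $\varepsilon_j$ and $\varepsilon_j'$ by $\alpha_j$ and $\delta_j$. This gives another free basis, which we use from now on. Divide it into \emph{blocks}: each triple $\{\alpha_j,\beta_j,\delta_j\}$ is a block, and every other basis element is a \emph{singleton} block. Number the blocks $\nu=1,2,\dots$ so that the six members of each marker receive consecutive numbers. For large $E$ we can assign to the singletons distinct primes $e_\nu$ with $E<e_\nu<6E/5$. Define $\rho:\pi\to\SL_2(R)$ as follows:
\begin{itemize}
\item the singleton numbered $\nu$ is sent to $U^\nu F^{e_\nu}U^{-\nu}$;
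\item if the $j$th triple is numbered $\nu$, then $(\alpha_j,\beta_j,\delta_j)$ is sent to $(\hat A,\hat B,\hat C)$, where $\hat P=U^\nu PU^{-\nu}$.
\end{itemize}
The meaning of the hat depends on the segment under discussion. Let $\Lambda=\rho(\pi)$, and let $k\in R^n$ be the boundary traces of $\rho$. The matrices of a marker have pairwise disjoint fixed points, so the group they generate spans $\Mat_2(\C)$.

Let $w\neq1$ be a cyclically reduced word. Substitute the formulas above into $\rho(w)$, regarded as a cyclic product, and merge adjacent elements of $T$. If $w$ is a power of a singleton or of some $\alpha_j$, the result is a power $F^f$, and we put $\wt(w)=|f|$. Otherwise the result has the form
\begin{equation}\label{eq:normal}
U^{l_1}z_1\cdots U^{l_s}z_s,\qquad z_i=W^{\epsilon_i}F^{f_i},\quad\epsilon_i\in\{0,\pm1\},
\end{equation}
where each $l_i$ is $\pm u$, $\pm v$, or a difference of two distinct block numbers. We then put $\wt(w)=\sum|f_i|$.

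\begin{lemma}\label{lem:weight}
If $E$ is sufficiently large, then for every such $w$ we have
$$\wt(w)\geq E|w|\qquad\text{and}\qquad 0.99\wt(w)\leq\frac{L(\rho(w))}{L(F)}\leq1.01\wt(w).$$
In particular, $\rho$ is Schottky.
\end{lemma}

\begin{proof}
A power of a singleton, with exponent $m$, contributes a factor $z_i$ with $|f_i|\geq E|m|$. Now consider a maximal subword in a triple. The matrices $B,B^{-1},C,C^{-1}$ begin with $D^{p'}$ for $p'=2,4,3,1$ and end with $D^{-p}$ for $p=4,2,1,3$ respectively, apart from factors $W^{\pm1}$. Between two such letters separated by $\alpha_j^m$, we thus find a factor $z_i$ with $f_i=E(6m+p'-p)$. This vanishes only if $m=0$ and the two letters are mutually inverse, which does not occur. At an end of the subword the same formula holds with $p$ or $p'$ replaced by $0$. In each case $|f_i|\geq E(1+|m|)$. A subword $\alpha_j^m$ on its own contributes $6E|m|$. Summing gives $\wt(w)\geq E|w|$, and shows that $|f_i|\geq E$ for all $i$ in \eqref{eq:normal}.

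The matrices $U^{l_i}$ range over a finite set independent of $E$, and have no zero entry in an eigenbasis of $F$. Also $L(z_i)$ differs from $|f_i|L(F)$ by at most $L(W)$. For large $E$, Lemma \ref{lem:cone} gives
$$|L(\rho(w))-\wt(w)L(F)|\leq(\kappa+L(W))s\leq(\kappa+L(W))\wt(w)/E,$$
and the second assertion follows.
\end{proof}

We fix such an $E$. The purpose of the markers is the following rigidity statement.

\begin{lemma}\label{lem:rigid}
Let $p_1,\dots,p_6$ be a marker, and let $z\in\SL_2(\C)$. If $z\rho(p_i)z^{-1}\in\Lambda$ for all $i$, then $z\in\pm\Lambda$.
\end{lemma}

\begin{proof}
Write $z\rho(p_i)z^{-1}=\rho(w_i)$. Then $L(\rho(w_i))<1.2\,E\,L(F)$, so by Lemma \ref{lem:weight} the cyclic reduction of $w_i$ has weight less than $2E$. It therefore has length one. The letters $\alpha_j,\beta_j,\delta_j$ have weights $6E,2E,2E$, so it is a singleton or the inverse of one. Since the exponents $e_\nu$ are distinct, we get $w_i=u_ip_i^{\pm1}u_i^{-1}$ for some $u_i\in\pi$.

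We claim that $u_j^{-1}u_i\in\langle p_j\rangle\langle p_i\rangle$ for $i\neq j$. Remove from the reduced word $u_j^{-1}u_i$ its initial power of $p_j$ and its final power of $p_i$, and call the remainder $w$. If $w\neq1$, then $w_iw_j$ is conjugate to the cyclically reduced word $wp_i^{\pm1}w^{-1}p_j^{\pm1}$, which has weight at least $4E$. But $\rho(w_iw_j)$ is conjugate to $\rho(p_ip_j)$, and $\wt(p_ip_j)<2.4E$. This contradicts Lemma \ref{lem:weight} and proves the claim.

After multiplying $z$ on the left by an element of $\Lambda$, we may thus assume $u_1=u_2=1$. For $i\geq3$ we then have $u_i\in\langle p_1\rangle\langle p_i\rangle\cap\langle p_2\rangle\langle p_i\rangle=\langle p_i\rangle$. Hence $z$ preserves the pair of fixed points of each $\rho(p_i)$. These six pairs are disjoint, and they are the roots of polynomials
$$Q_\nu(X)=(X-\nu)^2-t(X-\nu)+1.$$
Suppose $z\neq\pm1$. Then $z$ has at most two fixed points, so it interchanges the two points in each of at least five pairs. It is therefore an involution of the projective line. The quadratic polynomials whose roots are interchanged by a given involution lie in a two-dimensional space. However, any three distinct $Q_\nu$ are linearly independent, since $Q_\nu-Q_{\nu'}=(\nu'-\nu)(2X-\nu-\nu'-t)$. So $z=\pm1$.
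\end{proof}

\subsection{The family}
Let $\T=T^r\times T^r$, with points written $(x,y)=(x_j,y_j)_{j\leq r}$. Define open sets
$$\T^\circ=\{(Mx_j)^4\neq1\text{ for all }j\}\subset\T,\qquad X^\circ=\{\tr_{c_j}\neq\pm2\text{ for all }j\}\subset X_k.$$
All nondegenerate points lie in $X^\circ$.

Let $(x,y)\in\T^\circ(\C)$. By \eqref{eq:Cx}, the matrices $(Mx_j)^2$ and $C_{x_j}$ have the same two distinct eigenvalues. So there is a unique isomorphism of algebras
$$\iota_j:\C[F]\to\C[C_{x_j}],\qquad\iota_j\big((Mx_j)^2\big)=C_{x_j},$$
and it preserves determinants. Put $h_j=\iota_j(y_j)$. This element of $\SL_2(\C)$ commutes with $C_{x_j}$, and it is a regular function on $\T^\circ$ defined over $K$.

Starting from $\rho$, we perform two operations in each segment $j$. First we move the first eight holes by $\hat x_j$, and then we move the last eight holes by $\hat h_j$. Call the resulting representation $\sigma_{x,y}$. The first operation preserves the monodromy $\hat A$ along $\alpha_j$ and changes the monodromy along $\beta_j\delta_j$ to $\hat C_{x_j}$. The second preserves the latter. Hence both preserve the monodromy along the product of the fifteen loops, and we obtain a morphism over $K$,
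$$\Psi:\T^\circ\to X^\circ,\qquad\Psi(x,y)=\sigma_{x,y},\qquad\tr_{c_j}\Psi(x,y)=\tr\big((Mx_j)^2\big).$$
In passing from $\rho$ to $\sigma_{x,y}$, the base marker is unchanged, and the two markers of the $j$th segment are conjugated by $\hat x_j$ and $\hat h_j$ respectively.

Changing the sign of some $x_j$ or $y_j$ multiplies $\sigma_{x,y}$ by a homomorphism $\pi\to\{\pm1\}$. This preserves integrality and the Schottky property.

\begin{lemma}\label{lem:proper}
\leavevmode
\begin{enumerate}
\item The restriction of the character $\Psi(x,y)$ to the subgroup generated by the base marker and the markers of the $j$th segment determines $x_j$ and $y_j$ up to sign.
\item If $Z\subseteq\T$ is Zariski closed and $V_Z$ is the Zariski closure of $\Psi(Z\cap\T^\circ)$ in $X_k$, then $V_Z\cap X^\circ=\Psi(Z\cap\T^\circ)$. The same holds for closed subsets of $\T^l$ and the product map to $X_k^l$.
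\end{enumerate}
\end{lemma}

\begin{proof}
The image of each marker group spans $\Mat_2(\C)$. So for any $P,Q\in\Mat_2(\C)$, the numbers $\tr(P\hat x_jQ\hat x_j^{-1})$ and $\tr(P\hat h_jQ\hat h_j^{-1})$ are fixed linear combinations of values of the restricted character. They determine conjugation by $x_j$ and by $h_j$, which gives (1).

They also show that $x_j$ and $h_j$ stay bounded when $\Psi(x,y)$ stays in a compact subset of $X^\circ$. On such a subset $\tr((Mx_j)^2)$ stays away from $\pm2$. Thus $y_j=\iota_j^{-1}(h_j)$ stays bounded too, and $(x,y)$ stays in a compact subset of $\T^\circ$. Hence $\Psi$ and its powers are proper in the analytic topology. The images in (2) are therefore constructible and analytically closed in $(X^\circ)^l$, so they are Zariski closed there.
\end{proof}

\subsection{Points of the orbit}
For $q,m\in\Z^r$, put
$$s(q,m)=\big(A^{q_j},\ M^{2m_j}A^{2q_jm_j}\big)_{j\leq r}\in\T^\circ.$$
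At this point $h_j=C_{x_j}^{m_j}$. By Section \ref{sec:surfaces}, we have
\begin{equation}\label{eq:twists}
\Psi(s(q,m))=\Big(\prod_{j=1}^r\tau_{c_j}^{m_j}\tau_{a_j}^{q_j}\Big)\rho,
\end{equation}
where $\tau_{a_j}^{q_j}$ acts before $\tau_{c_j}^{m_j}$. The next proposition says that there are no other points of the orbit in the family.

\begin{proposition}\label{prop:orbit}
If $\Psi(x,y)\in\Gamma\rho$, then there are $q,m\in\Z^r$ such that $(x,y)$ agrees with $s(q,m)$ up to the signs of its coordinates, and $\Psi(x,y)=\Psi(s(q,m))$. Moreover, a mapping class fixing $\rho$ acts trivially on $X_k$.
\end{proposition}

\begin{proof}
Let $\sigma=\sigma_{x,y}$. Irreducible representations with the same character are conjugate, so $z\sigma(\pi)z^{-1}=\Lambda$ for some $z\in\SL_2(\C)$. Lemma \ref{lem:rigid} for the base marker gives $z\in\pm\Lambda$, and hence $\sigma(\pi)=\Lambda$. The same lemma for the other markers now gives $\hat x_j,\hat h_j\in\pm\Lambda$.

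The representation $\rho$ is faithful, and a member of a free basis of $\pi$ generates its own centralizer. Since $\hat x_j$ commutes with $\rho(\alpha_j)$, we find $x_j=\pm A^{q_j}$ for some $q_j\in\Z$. Then $\hat h_j$ commutes with
$$\hat C_{x_j}=\rho(\alpha_j^{q_j}\beta_j\alpha_j^{-q_j}\delta_j).$$
The word on the right contains $\delta_j$ exactly once, so it also belongs to a free basis. Thus $h_j=\pm C_{x_j}^{m_j}$ for some $m_j\in\Z$, that is, $y_j=\pm(MA^{q_j})^{2m_j}$. It follows that $\sigma$ and $\sigma_{s(q,m)}$ differ by a homomorphism to $\{\pm1\}$. Both take values in $\Lambda$, which does not contain $-1$, so they are equal.

If a mapping class fixes the character $\rho$, the corresponding automorphism of $\Lambda$ is conjugation by some $z\in\SL_2(\C)$. By Lemma \ref{lem:rigid} we have $z\in\pm\Lambda$, so the automorphism is inner.
\end{proof}

\subsection{Integral points}
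In case (I) we can control all integral points of the family, not only those in the orbit.

\begin{proposition}\label{prop:integral}
In case \textup{(I)}, if $\Psi(x,y)\in X_k(\Z)$, then $x_j\in\pm\langle F\rangle$ and $y_j\in\pm\langle(Mx_j)^2\rangle$ for every $j$.
\end{proposition}

\begin{proof}
We first show that the matrices of any marker generate the ring $\Mat_2(\Z)$. It suffices to check this modulo each prime $p$. The matrix $F$ is not scalar modulo $p$ and the $e_\nu$ are pairwise coprime, so at most one of the six matrices $F^{e_\nu}$ is scalar modulo $p$. We can thus find three consecutive indices $\nu,\nu+1,\nu+2$ for which these powers have the same eigenvectors over $\overline\F_p$ as $F$. A common eigenvector of the three marker matrices would give $\xi\in\overline\F_p$ such that $\xi$, $\xi-1$ and $\xi-2$ are all roots of $X^2-4X+1$. This is impossible, also for $p=2$, where the only root is $1$. By Burnside's theorem the three matrices generate $\Mat_2(\F_p)$.

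Suppose that $\sigma=\sigma_{x,y}$ has integral traces. The trace form on $\Mat_2(\Z)$ is unimodular, so pairing with the base marker shows that $\sigma(\pi)\subset\Mat_2(\Z)$. Hence conjugation by $x_j$ and by $h_j$ maps $\Mat_2(\Z)$ into itself, and onto itself by unimodularity. Automorphisms of $\Mat_2(\Z)$ are inner, so $x_j$ and $h_j$ are scalar multiples of elements of $\GL_2(\Z)$. The centralizer of $F$ in $\GL_2(\Z)$ is $\Z[F]^\times=\pm\langle F\rangle$, because $2+\sqrt3$ is the fundamental unit of $\Z[\sqrt3]$. Comparing determinants gives $x_j\in\pm\langle F\rangle$.

Put $z=Mx_j\in\pm\langle F\rangle$. We claim that $C_{x_j}$ is not scalar modulo any prime $p$. Otherwise \eqref{eq:Cx} and a comparison of traces give $zU^3z^{-1}\equiv U^4\pmod p$. For $p=2$ or $3$, exactly one side is the identity. For $p\geq5$, the congruence forces $z$ to be upper triangular modulo $p$. Then $z=d+cF$ is scalar modulo $p$, and $U^3\equiv U^4$, which is absurd.

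By the claim, the centralizer of $C_{x_j}$ in $\Mat_2(\Z)$ is $\Z[C_{x_j}]$. This ring is isomorphic to $\Z[\theta]$, where
$$\theta=\tfrac12\big(\tau+\sqrt{\tau^2-4}\big),\qquad\tau=\tr(z^2)\geq14.$$
Let $\omega$ be a unit of this ring with $1<\omega<\theta$. Write $\omega=\frac12(a+b\sqrt{\tau^2-4})$, where $a$ and $b$ are positive integers. Then
$$b\sqrt{\tau^2-4}\leq\omega+\omega^{-1}<\tau<2\sqrt{\tau^2-4},$$
so $b=1$ and $a^2=\tau^2-8$. This has no solution for $\tau>3$. Hence the units of $\Z[C_{x_j}]$ are $\pm\langle C_{x_j}\rangle$. Comparing determinants gives $h_j\in\pm\langle C_{x_j}\rangle$, and we apply $\iota_j^{-1}$.
\end{proof}

\section{Subvarieties of higher dimension}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thmA}}\label{sec:A}
We work in case (I) with $r=3$, so $15r+7=52$. Here $M=D$ and $A=D^6$. Consider the subtorus
$$Z=\{x_2=x_3=1,\quad x_1=y_2^3,\quad y_1=y_3\}\subset\T,$$
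which has coordinates $(y_2,y_3)\in T^2$. Let $V=V_Z$. By Lemma \ref{lem:proper}, this is a geometrically irreducible variety of dimension $2$ over $\Q$, and every nondegenerate point of $V$ has the form $\Psi(x,y)$ with $(x,y)\in Z$.

Suppose that such a point is integral. By Proposition \ref{prop:integral} for $j=2,3$, there are integers $q$ and $b$ with
\begin{equation}\label{eq:qb}
y_2=\pm D^{2q},\qquad y_3=\pm D^{2b}.
\end{equation}
Then $x_1=\pm A^q$ and $(Mx_1)^2=D^{2(1+6q)}$. The same proposition for $j=1$, together with $y_1=y_3$, shows that
\begin{equation}\label{eq:div}
1+6q\ \text{ divides }\ b.
\end{equation}
Conversely, if \eqref{eq:div} holds, then by \eqref{eq:twists} the variety $V$ contains
$$\rho_{q,b}=\phi_{q,b}\,\rho,\qquad\text{where}\quad\phi_{q,b}=\tau_{c_1}^{b/(1+6q)}\tau_{a_1}^q\tau_{c_2}^q\tau_{c_3}^b.$$
By Proposition \ref{prop:orbit}, these are all the points of $V\cap\Gamma\rho$. For each $q$ there are infinitely many admissible $b$. So the pairs $(D^{2q},D^{2b})$ are Zariski dense in $T^2$, and part (1) follows.

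Now let $\phi\in\Gamma$ preserve $V$. Since $\rho=\rho_{0,0}$ lies in $V$, we have $\phi\rho=\rho_{q,b}$ for some pair $(q,b)$. By the last assertion of Proposition \ref{prop:orbit}, $\phi$ acts on $X_k$ as $\phi_{q,b}$. The point $\phi\rho_{0,1}$ also lies in $V\cap\Gamma\rho$, so it equals some $\rho_{q',b'}$. Twists in the first segment do not affect the base marker or the markers of the other segments. Hence Lemma \ref{lem:proper}(1), for $j=2,3$, gives $(q',b')=(q,b+1)$. Thus $1+6q$ divides both $b$ and $b+1$, and so $q=0$.

We now know that $\phi$ acts as $\tau_{c_1}^b\tau_{c_3}^b$. It sends $\rho_{1,0}=\tau_{a_1}\tau_{c_2}\rho$ to a point $\Psi(x,y)$ with $y_1=D^{14b}$ and $y_3=D^{2b}$. This point lies in $V$, so $y_1=\pm y_3$ by Lemma \ref{lem:proper}. Hence $b=0$, and $\phi$ acts trivially. \qed

\subsection{Proof of Theorem \ref{thmB}}
We keep the notation of Section \ref{sec:A}. Since $\Omega\subset X^\circ$, Lemma \ref{lem:proper}(2) shows that the image of any closed subset of $\T^l$ over $\Q$ cuts out one of the basic relations on $\Omega^l$.

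Consider the one-dimensional subtorus of $\T$ on which all coordinates other than $y_3$ are equal to $1$. By Proposition \ref{prop:integral} and \eqref{eq:twists}, its image meets $\Omega$ exactly in the points with $y_3=\pm D^{2b}$, $b\in\Z$. Modulo the definable equivalence relation $y_3\sim-y_3$, these points form a copy of $\Z$. The group law of $T$ defines addition on it. The element $1$ is definable, since it is represented by a rational point. Taking the graph of the map $(y_2,y_3)$ on $Z$ and projecting, we see from \eqref{eq:qb} and \eqref{eq:div} that the relation
$$\mathcal D(q,b)\iff(1+6q)\mid b$$
is definable as well.

We finish by Robinson's argument. Given $q$, consider the condition on $q'$ that
$$\forall b\ \big(\mathcal D(q',b)\iff\mathcal D(q,b)\wedge\mathcal D(q+1,b)\big).$$
The integers $1+6q$ and $7+6q$ are coprime, so this says that $1+6q'=\pm(1+6q)(7+6q)$. Reduction modulo $6$ shows that the sign is $+$, and therefore $q'=1+8q+6q^2$. Hence squaring is definable, and so is multiplication. Only finitely many basic relations have been used. The undecidability of the theory of the ring $\Z$ now implies that of $\Omega$. \qed

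\subsection{Proof of Theorem \ref{thmC}}
By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite[Section 8]{Da}), there is a single polynomial $P$ over $\Z$ with the following properties. The sets
$$\mathcal E_e=\{q\in\Z:P(e,q,z_1,\dots,z_d)=0\text{ for some }z_1,\dots,z_d\in\Z\},\qquad e\in\N,$$
are exactly the recursively enumerable subsets of $\N$, and no algorithm decides from $e$ whether $\mathcal E_e$ is empty.

Introduce new unknowns for the intermediate values in the computation of $P$. This replaces $P=0$ by a finite system in integer unknowns $w_1=e$, $w_2=q$, $w_3,\dots,w_{r_0}$, each equation of which has one of the forms
$$w_i=1,\qquad w_i+w_j=w_l,\qquad w_iw_j=w_l.$$
Let $r_1$ be the number of equations of the third form. Put $r=r_0+3r_1$ and $N_0=15r+7$. We apply Section \ref{sec:tori} in case (II) to obtain $k$, $\rho$ and $\Psi$.

The first $r_0$ segments correspond to the unknowns. To each equation of the third form we assign three of the remaining segments, say $i_0,i_1,i_2$. For $e\in\N$, define a closed subset $Z_e\subset\T$ by the equation $x_1=A^e$ and the following conditions:
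\begin{itemize}
\item for each equation $w_i=1$, the condition $x_i=A$;
\item for each equation $w_i+w_j=w_l$, the condition $x_ix_j=x_l$;
\item for each equation $w_iw_j=w_l$, the conditions
$$x_{i_0}=1,\quad x_{i_1}=A,\quad x_{i_2}=x_i,\quad y_{i_1}=y_{i_0}x_j^2,\quad y_{i_2}=y_{i_0}x_l^2.$$
\end{itemize}
Let $V_e=V_{Z_e}$. Equations for $V_e$ over $K$ can be computed from $e$ by elimination.

Take a point of $V_e\cap\Gamma\rho$. It is nondegenerate, so by Lemma \ref{lem:proper}(2) it is $\Psi(x,y)$ for some $(x,y)\in Z_e$. By Proposition \ref{prop:orbit}, there are integers $q_i$ and $m_i$ with
$$x_i=\pm A^{q_i},\qquad y_i=\pm M^{2m_i}A^{2q_im_i}\qquad(1\leq i\leq r).$$
Since $A$ and $M$ are multiplicatively independent, we may compare exponents. We get $q_1=e$, and the first two kinds of conditions give $q_i=1$ and $q_i+q_j=q_l$. In a condition of the third kind we have $q_{i_0}=0$, $q_{i_1}=1$ and $q_{i_2}=q_i$. The exponents of $M$ give $m_{i_0}=m_{i_1}=m_{i_2}$. The exponents of $A$ then give
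$$m_{i_1}=q_j,\qquad q_im_{i_2}=q_l,$$
so $q_iq_j=q_l$. Thus $(q_1,\dots,q_{r_0})$ solves the system, and $q_2\in\mathcal E_e$.

Conversely, take a solution $(q_1,\dots,q_{r_0})$ with $q_1=e$. Put $m_i=0$ for $i\leq r_0$. For each equation of the third form, put
$$(q_{i_0},q_{i_1},q_{i_2})=(0,1,q_i),\qquad m_{i_0}=m_{i_1}=m_{i_2}=q_j.$$
Then $s(q,m)\in Z_e$, and by \eqref{eq:twists} its image lies in $V_e\cap\Gamma\rho$.

Finally, let $c=c_2$ and $t_q=\tr(M^2A^{2q})\in R$. These numbers are distinct, again because $A$ and $M$ are multiplicatively independent. We have shown that
$$\tr_c(V_e\cap\Gamma\rho)=\{t_q:q\in\mathcal E_e\}.$$
In particular, $V_e$ meets $\Gamma\rho$ if and only if $\mathcal E_e$ is nonempty, and this is undecidable. \qed

\end{document}
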